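\documentclass[aps,pra,twocolumn,amsfonts,amssymb,amsmath,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\done}{\hfill$\blacksquare$\smallskip}

\begin{document}

\title{When a quantum channel almost preserves product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A channel that creates no correlation from product inputs is built from
independent local pieces. We determine how stable this fact is. Suppose
that a channel with $n$ input parties and $m$ output parties sends every
pure product state to within trace distance $\eps$ of the product states.
We prove that, on all fully separable inputs, it is within
$60(1+\sqrt2)^n\sqrt{\eps}$ of a tensor product of channels acting on
disjoint groups of inputs. The bound depends neither on $m$ nor on the
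dimensions, which may be infinite. Whenever it is nontrivial, it is optimal
up to a universal factor, simultaneously in $n$ and $\eps$. The case
$n=m=2$, $\eps=0$ contains the theorem of Guo, Bai, Du and Li. For unitary
channels the error improves to $O(n^2\eps)$.
\end{abstract}

\maketitle

Correlations between the parts of a quantum system are a resource in some
tasks \cite{Horodecki} and a source of error in others. The product states
are the states that have none, so the channels that preserve them are the
processes that cannot correlate independently prepared systems. Guo, Bai, Du
and Li \cite{Guo} classified these channels on a bipartite system. Such a
channel is a product of two local channels, possibly followed by a swap, or
else it puts one of its two outputs in a fixed state.

Several related exact results are known. Westwick \cite{Westwick} described
the linear maps between tensor products, with any numbers of factors, that
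send nonzero simple tensors to nonzero simple tensors. Linear maps
preserving the set of pure product states were studied in
\cite{Friedland,Johnston,Hou}, in the last paper for multipartite systems of
any dimension. For a single input, D'Ariano {\it et al.}\ \cite{DAriano},
building on Terno \cite{Terno}, showed that two uncorrelated outputs cannot
both depend on an unknown pure state. Sekino and Ishizaka \cite{Sekino}
derived the resulting form of the channel. In all these classifications the
correlation has to vanish exactly, which no finite experiment can certify.
Stability has been investigated for other preserver theorems, such as
Wigner's \cite{Cuesta}, but we know of no quantitative version of the
theorem of \cite{Guo}, even for two parties. Here we prove one for any
numbers of input and output parties, and we find the optimal error up to a
universal factor.

We begin with notation. Let $H=H_1\otimes\cdots\otimes H_n$ and
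$K=K_1\otimes\cdots\otimes K_m$, where $n,m\geq1$ and all factors are
separable complex Hilbert spaces. Put $[n]=\{1,\dots,n\}$ and
$H_S=\bigotimes_{i\in S}H_i$, with $H_\emptyset=\mathbb{C}$. We write
$\cT(H)$ for the trace class, $\cP(H_i)$ for the set of pure states
(rank-one projections) on $H_i$, and $\mathcal{S}_P(K)$ for the set of
product states $\sigma_1\otimes\cdots\otimes\sigma_m$, pure or mixed. The
set of pure product inputs is
\[
\cX=\{x=x_1\otimes\cdots\otimes x_n:\ x_i\in\cP(H_i)\}.
\]
For $x,w\in\cX$, the state $x^{i\to u}$ is obtained by replacing $x_i$ with
$u\in\cP(H_i)$, and $x^{T\to w}$ by replacing $x_i$ with $w_i$ for all
$i\in T$. The trace distance of two states is
\[
D(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1
=\max_{0\leq A\leq I}|\Tr A(\rho-\sigma)|.
\]
It does not increase under channels, and it is subadditive under tensor
products. Throughout,
\[
\kappa=1+\sqrt2,\qquad \kappa^2=2\kappa+1=3+2\sqrt2 .
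\]

A channel $\phi:\cT(H)\to\cT(K)$ is a completely positive, trace-preserving
linear map. We call it \emph{$\eps$-product preserving} if
\begin{equation}
\inf_{\sigma\in\mathcal{S}_P(K)}D(\phi(x),\sigma)\leq\eps
\quad\text{for all }x\in\cX .
\label{hyp}
\end{equation}
Nothing is assumed about mixed inputs. We call a channel $\psi$
\emph{block-local} if there are disjoint sets $S_1,\dots,S_m$ with union
$[n]$ and channels $\psi_j:\cT(H_{S_j})\to\cT(K_j)$ such that
\[
\psi=\psi_1\otimes\cdots\otimes\psi_m
\]
under the natural identification of $H$ with
$H_{S_1}\otimes\cdots\otimes H_{S_m}$. A set $S_j$ may be empty, and then
$\psi_j$ prepares a fixed state. Channels are compared by
\[
D_P(\phi,\psi)=\sup_{x\in\cX}D(\phi(x),\psi(x)).
\]
By convexity and continuity, this is also the supremum over all fully
separable input states.

Our main result is as follows.

\smallskip
{\it Theorem 1.} Let $\eps\geq0$.

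(i) For every $\eps$-product preserving channel $\phi:\cT(H)\to\cT(K)$ there
is a block-local channel $\psi$ with
\begin{equation}
D_P(\phi,\psi)\leq 60\,(1+\sqrt2)^n\sqrt{\eps}.
\label{upper}
\end{equation}

(ii) Suppose that $m\geq2$ and that all $H_i$ and $K_j$ have dimension at
least two. Then there is an $\eps$-product preserving channel $\phi$ such
that every block-local $\psi$ satisfies
\begin{equation}
D_P(\phi,\psi)\geq\tfrac18\min\{1,(1+\sqrt2)^n\sqrt{\eps}\}.
\label{lower}
\end{equation}

Since $D_P\leq1$, the worst-case distance to the block-local channels is of
exact order $\min\{1,\kappa^n\sqrt\eps\}$. Thus small correlation forces a
nearly local structure precisely when $\eps\ll(3+2\sqrt2)^{-n}$, whatever
the dimensions and the number $m\geq2$ of outputs. Proposition 2 below shows
that no dimension-free bound can cover entangled inputs.

The span of $\cX$ is dense in $\cT(H)$. At $\eps=0$, part (i) therefore says
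that a channel sending pure product states to product states is block-local.
Conversely, a block-local channel preserves all product states. For $n=m=2$,
the choices $S_1=\{1\},\{2\},\emptyset,\{1,2\}$ give the four forms in
\cite{Guo}. For $n=1$ one obtains the form in \cite{Sekino}, and the general
partition pattern is the one in Westwick's theorem. The new content of
Theorem 1 is the estimate for $\eps>0$ and its optimality.

The proof rests on three lemmas. The first is the case of two linear factors
of Kneser's inequality for products of polynomials \cite{Kneser,Pritsker}.
We include a short proof.

\smallskip
{\it Lemma 1.} Let $W\subseteq\mathbb{R}^2$ be convex, and suppose that
$|st|\leq M$ for all $(s,t)\in W$. Then $|st'|\leq\kappa^2M$ for all
$(s,t),(s',t')\in W$.

{\it Proof.}\quad Put $p=st'$. We may assume $|p|>M$. The midpoint of the
two points lies in $W$, so $|(s+s')(t+t')|\leq4M$. The identity
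\[
(p+st)(p+s't')=p\,(s+s')(t+t')
\]
now gives $(|p|-M)^2\leq4M|p|$. Hence $|p|\leq(3+2\sqrt2)M$.\done

Our convex sets come from the Toeplitz--Hausdorff theorem \cite{Halmos}. It
states that, for bounded self-adjoint operators $A'$ and $B'$ on a complex
Hilbert space, the set of pairs $(\Tr A'u,\Tr B'u)$, with $u$ ranging over
the pure states, is convex.

For the next two lemmas, let $\phi$ be $\eps$-product preserving. Divide the
outputs into two groups, and let $F$ and $G$ be the two marginal channels of
$\phi$. The \emph{influences} of input $i$ on the two groups at $x\in\cX$
are
\begin{align*}
a_i(x)&=\sup_{u,v\in\cP(H_i)}D\big(F(x^{i\to u}),F(x^{i\to v})\big),\\
b_i(x)&=\sup_{u,v\in\cP(H_i)}D\big(G(x^{i\to u}),G(x^{i\to v})\big).
\end{align*}
Let $\bar a_i$ and $\bar b_i$ be their suprema over $x$, and put
\[
\eta=\kappa^n\sqrt{8\eps}.
\]
The no-go results of \cite{Terno,DAriano} exploit the conflict between the
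linearity of a channel and a product of two varying marginals. The next
lemma makes this idea quantitative, and it allows the two influences to be
measured at different inputs.

\smallskip
{\it Lemma 2.} If $x,y\in\cX$ agree in at least $r$ positions other than
$i$, then
\[
a_i(x)\,b_i(y)\leq\eta^2\kappa^{-2r}.
\]

{\it Proof.}\quad Fix operators $0\leq A\leq I$ and $0\leq B\leq I$ on the
two groups of outputs. For $z\in\cX$ let $f(z)=\Tr AF(z)$, $g(z)=\Tr BG(z)$
and $h(z)=\Tr(A\otimes B)\phi(z)$. We first show that
\begin{equation}
|h(z)-f(z)g(z)|\leq\eps .
\label{cov}
\end{equation}
Suppress the argument $z$. Take $\sigma\in\mathcal{S}_P(K)$, and put
$g'=\Tr(I\otimes B)\sigma$ and $Y=(A-fI)\otimes(B-g'I)$. Then
$\Tr Y\sigma=0$ and $\Tr Y\phi(z)=h-fg$. The spectrum of $Y$ lies between
\[
-\max\{(1-f)g',\,f(1-g')\}
\]
and $\max\{(1-f)(1-g'),\,fg'\}$. The length of this interval is one of $f$,
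$1-f$, $g'$, $1-g'$, so it is at most $1$. Hence
$|h-fg|\leq D(\phi(z),\sigma)$, and (\ref{cov}) follows from (\ref{hyp}).

Next fix all inputs but the $i$th, and regard $f,g,h$ as functions on
$\cP(H_i)$. Two distinct pure states $u,v$ are supported on a
two-dimensional subspace. On its Bloch sphere $f,g,h$ are affine functions
of the unit vector $e\in\mathbb{R}^3$. Write $f=f_0+\alpha\cdot e$ and
$g=g_0+\beta\cdot e$, and let $h_0$ be the constant term of $h$. Averaging
(\ref{cov}) over $e$ and $-e$ gives
\[
|h_0-f_0g_0-(\alpha\cdot e)(\beta\cdot e)|\leq\eps .
\]
A choice of $e$ orthogonal to $\alpha$ shows that $|h_0-f_0g_0|\leq\eps$.
Hence $|(\alpha\cdot e)(\beta\cdot e)|\leq2\eps$ for every unit vector $e$.
The Bloch vectors of $u$ and $v$ differ by a vector of length at most $2$,
so
\[
|f(u)-f(v)|\,|g(u)-g(v)|\leq8\eps .
\]
The set $W=\{(f(u),g(u)):u\in\cP(H_i)\}$ is convex, and so is its difference
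set $W-W$. Lemma 1 applied to $W-W$ gives
\begin{equation}
|f(u)-f(v)|\,|g(u')-g(v')|\leq8\kappa^2\eps
\label{onesite}
\end{equation}
for all $u,v,u',v'\in\cP(H_i)$.

Now fix $u,v,u',v'$ and let the other inputs vary. Put
\begin{align*}
P(z)&=f(z^{i\to u})-f(z^{i\to v}),\\
Q(z)&=g(z^{i\to u'})-g(z^{i\to v'}).
\end{align*}
We claim that if $x$ and $y$ differ in $d$ positions other than $i$, then
\begin{equation}
|P(x)Q(y)|\leq8\kappa^{2+2d}\eps .
\label{tensor}
\end{equation}
For $d=0$ this is (\ref{onesite}). For $d>0$ choose $k\neq i$ with
$x_k\neq y_k$. The set
\[
\big\{\big(P(x^{k\to\omega}),Q(y^{k\to\omega})\big):\omega\in\cP(H_k)\big\}
\]
is convex by the Toeplitz--Hausdorff theorem. By induction on $d$, its
points $(s,t)$ satisfy $|st|\leq8\kappa^{2d}\eps$. Lemma 1, applied to the
points given by $\omega=x_k$ and $\omega=y_k$, proves (\ref{tensor}).
Finally use $d\leq n-1-r$ and take the supremum over $A,B,u,v,u',v'$.\done

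Lemma 2 gives $\min\{\bar a_i,\bar b_i\}\leq\eta$. Freezing the weakly
influential inputs one at a time would thus change a marginal by at most
$n\eta$. The next lemma removes the factor $n$. The frozen values are chosen
so that the successive errors decrease geometrically.

\smallskip
{\it Lemma 3.} Let $T\subseteq[n]$, and suppose that $\bar a_i\leq\bar b_i$
for all $i\in T$. Then there is $w\in\cX$ such that
\[
D\big(F(y),F(y^{T\to w})\big)\leq5\eta\quad\text{for all }y\in\cX .
\]

{\it Proof.}\quad We may assume that $T\neq\emptyset$ and that
$a=\max_{l\in T}\bar a_l$ is positive, since otherwise any $w$ works. Fix
$i\in T$ with $\bar a_i=a$, and put $a'=9a/10$. As $\bar b_i\geq a$, there
are $x,z\in\cX$ with $a_i(x)\geq a'$ and $b_i(z)\geq a'$.

Among the sets $R\subseteq T\setminus\{i\}$ with
\[
b_i(z^{R\to x})\geq2^{-|R|}a',
\]
which include the empty set, choose one of largest size $r$. Put
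$w=z^{R\to x}$ and $\theta=\sqrt2/\kappa<3/5$. Since $x$ and $w$ agree on
$R$, Lemma 2 gives $2^{-r}(a')^2\leq\eta^2\kappa^{-2r}$, that is,
\begin{equation}
a\leq\tfrac{10}{9}\,\eta\,\theta^r .
\label{abound}
\end{equation}

Let $L=T\setminus(R\cup\{i\})$ and $l\in L$. By the maximality of $r$, we
have $b_i(w^{l\to x_l})<2^{-r-1}a'$. The triangle inequality gives
\[
b_i(w)\leq b_i(w^{l\to x_l})+2\sup_{u\in\cP(H_i)}b_l(w^{i\to u}).
\]
As $b_i(w)\geq2^{-r}a'$, there is $u_l\in\cP(H_i)$ with
\begin{equation}
b_l(w^{i\to u_l})>2^{-r-2}a' .
\label{witness}
\end{equation}

Given $y\in\cX$, we pass to $y^{T\to w}$ by replacing one factor at a time.
We start with the $r+1$ positions in $R\cup\{i\}$. Each of these
replacements moves the output of $F$ by at most $a$. We then treat the
positions $l_1,l_2,\dots$ of $L$. Let $y'$ be the state just before position
$l=l_s$ is replaced. It agrees with $w^{i\to u_l}$ on the $r+s-1$ positions
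in $R\cup\{l_1,\dots,l_{s-1}\}$. By Lemma 2 and (\ref{witness}),
\[
a_l(y')\leq 2^{r+2}\eta^2\kappa^{-2(r+s-1)}/a' .
\]
We also have $a_l(y')\leq a$. The geometric mean of these two bounds gives
\[
a_l(y')\leq\tfrac{10}{9}\cdot2\eta\,\theta^r\kappa^{1-s},
\]
and this bounds the effect of the replacement. Since
$2\sum_{s\geq1}\kappa^{1-s}=2+\sqrt2$, summing and using (\ref{abound})
yields
\[
D\big(F(y),F(y^{T\to w})\big)
\leq\tfrac{10}{9}\,\eta\,\theta^r\,(r+3+\sqrt2).
\]
The right side is largest at $r=0$, and $\frac{10}{9}(3+\sqrt2)<5$.\done

With these lemmas we can prove the theorem.

\smallskip
{\it Proof of Theorem 1.}\quad (i) We use two simple consequences of
(\ref{hyp}). Write $\phi_J$ for the marginal of $\phi$ on a set $J$ of
outputs. If $J_1,\dots,J_q$ partition $[m]$ and $x\in\cX$, then
\begin{equation}
D\big(\phi(x),\phi_{J_1}(x)\otimes\cdots\otimes\phi_{J_q}(x)\big)
\leq(q+1)\eps .
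\label{marg}
\end{equation}
Indeed, any $\sigma\in\mathcal{S}_P(K)$ is within $qD(\phi(x),\sigma)$ of
the product of the marginals. Moreover, each $\phi_J(x)$ is within $2\eps$
of some product state of the outputs in $J$. This follows from (\ref{hyp})
if $\eps>0$, and from (\ref{marg}) if $\eps=0$.

For $\eps>1/4$ the bound (\ref{upper}) is trivial. So let $\eps\leq1/4$.
Then, for every $n\geq1$,
\begin{equation}
10\eta+8\eps\leq\big(10\sqrt8+\tfrac4\kappa\big)\kappa^n\sqrt\eps
\leq30\kappa^n\sqrt\eps .
\label{step}
\end{equation}
Put $c_1=\kappa$ and $c_n=2\kappa^n$ for $n\geq2$. We prove by induction on
$n$, for all $m$ at once, that some block-local $\psi$ has
$D_P(\phi,\psi)\leq30c_n\sqrt\eps$.

For $1\leq k<m$ consider the cut with $F=\phi_{\{1,\dots,k\}}$ and
$G=\phi_{\{k+1,\dots,m\}}$. Let $U_k$ be the set of inputs $i$ with
$\bar a_i>\bar b_i$ for this cut. Put $U_0=\emptyset$ and $U_m=[n]$. There
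are two cases, and only the first can occur when $n=1$.

\emph{Case 1.} Every $U_k$ is $\emptyset$ or $[n]$. Then there is $j$ with
$U_{j-1}=\emptyset$ and $U_j=[n]$. If $j>1$, apply Lemma 3 to the cut $j-1$
with $T=[n]$. It shows that $\phi_{\{1,\dots,j-1\}}(y)$ stays within $5\eta$
of a fixed state $\phi_{\{1,\dots,j-1\}}(w)$, hence within $5\eta+2\eps$ of
a fixed product state $\sigma$. If $j<m$, apply Lemma 3 to the cut $j$ with
$F$ and $G$ exchanged. It shows that $\phi_{\{j+1,\dots,m\}}(y)$ stays
within $5\eta+2\eps$ of a fixed product state $\tau$. The channel
\[
\psi(\cdot)=\sigma\otimes\phi_{\{j\}}(\cdot)\otimes\tau,
\]
with $\sigma$ omitted if $j=1$ and $\tau$ omitted if $j=m$, is block-local.
By (\ref{marg}) with $q\leq3$ and (\ref{step}),
\[
D_P(\phi,\psi)\leq4\eps+2(5\eta+2\eps)\leq30c_n\sqrt\eps .
\]

\emph{Case 2.} For some $k$, both $S=U_k$ and $T=[n]\setminus U_k$ are
nonempty. Apply Lemma 3 to the cut $k$ twice, once to $F$ and $T$, and once
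to $G$ and $S$. Let $w$ and $z$ be the resulting states, and define channels
on $\cT(H_S)$ and $\cT(H_T)$ by
\[
\phi'(\cdot)=F(\,\cdot\otimes w_T),\qquad
\phi''(\cdot)=G(z_S\otimes\cdot\,),
\]
where $w_T=\bigotimes_{i\in T}w_i$ and $z_S=\bigotimes_{i\in S}z_i$. By
(\ref{marg}) and (\ref{step}),
\[
D_P(\phi,\phi'\otimes\phi'')\leq3\eps+10\eta\leq30\kappa^n\sqrt\eps .
\]
Since $w_T$ and $z_S$ are pure product states, $\phi'$ and $\phi''$ are
again $\eps$-product preserving. They have $n'=|S|$ and $n''=|T|$ inputs, so
the induction hypothesis provides block-local approximations $\psi'$ and
$\psi''$. Then $\psi=\psi'\otimes\psi''$ is block-local, and
\[
D_P(\phi,\psi)\leq30(\kappa^n+c_{n'}+c_{n''})\sqrt\eps .
\]
It remains to check that $c_{n'}+c_{n''}\leq\kappa^n$. If $n'=n''=1$, the
sum is $2\kappa<\kappa^2$. If exactly one of $n',n''$ is $1$, then $n\geq3$
and the sum is
$\kappa+2\kappa^{n-1}\leq\kappa^{n-2}+2\kappa^{n-1}=\kappa^n$. Otherwise it
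is at most $4\kappa^{n-2}<\kappa^n$. This proves (i).

(ii) Let $b=\kappa^{-2}$, so that $(1+b)^2=8b$. Choose $p_i\in\cP(H_i)$ and
define self-adjoint operators of norm one by
\begin{align*}
A&=\textstyle\bigotimes_{i=1}^n\big(p_i-b(I-p_i)\big),\\
B&=\textstyle\bigotimes_{i=1}^n\big((I-p_i)-bp_i\big).
\end{align*}
Let $t=\min\{\frac12,\kappa^n\sqrt{2\eps}\}$. The four operators
\[
E_{\mu\nu}=\tfrac14(I+\mu tA+\nu tB),\qquad \mu,\nu=\pm1,
\]
are positive and sum to $I$. Let $\phi$ perform this measurement, record
$\mu$ and $\nu$ in orthonormal vectors of $K_1$ and $K_2$ respectively, and
prepare a fixed product state on the other outputs.

For a product input $x$, the outcomes have distribution
$\frac14(1+\mu f+\nu g)$, where $f=t\Tr Ax$ and $g=t\Tr Bx$. Its distance
from the product of its marginals is $|fg|/2$. With $s_i=\Tr p_ix_i$,
\[
fg=t^2\prod_{i=1}^n\big(8b\,s_i(1-s_i)-b\big).
\]
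Each factor lies in $[-b,b]$. Hence $|fg|/2\leq t^2b^n/2\leq\eps$, and
$\phi$ is $\eps$-product preserving.

Take $x_i=p_i$ for all $i$, and then replace $x_1$ by an orthogonal pure
state. This changes $f$ from $t$ to $-bt$, so the first output moves by
$t(1+b)/2\geq t/2$. Likewise, take every $x_i$ orthogonal to $p_i$, and then
replace $x_1$ by $p_1$. This moves the second output by at least $t/2$. For
a block-local $\psi$, at least one of these two outputs does not depend on
$x_1$. Therefore $D_P(\phi,\psi)\geq t/4$, which implies (\ref{lower}).\done

The channel in (ii) satisfies (\ref{hyp}) for mixed product inputs too, so
this stronger hypothesis would not improve the order of the bound. On the
other hand, this channel ignores an input for suitable values of the other
inputs. If such behavior is excluded, both the square root and the
exponential disappear.

\smallskip
{\it Proposition 1.} Let $\phi$ be $\eps$-product preserving. Suppose that
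for some $c\in(0,1]$,
\[
\sup_{u,v\in\cP(H_i)}D\big(\phi(x^{i\to u}),\phi(x^{i\to v})\big)\geq c
\]
for all $i\in[n]$ and $x\in\cX$. If $\eps\leq c^2/300$, then there is a
block-local $\psi$ with
\[
D_P(\phi,\psi)\leq300\,n^2\eps/c .
\]
In particular, if $\phi(\cdot)=V(\cdot)V^\dag$ for an isometry $V$ and all
$\dim H_i\geq2$, then the bound $300n^2\eps$ holds for every $\eps$.

{\it Proof.}\quad Fix a cut and an input $i$. Lemma 2 with $r=n-1$ gives
$a_i(x)b_i(x)\leq47\eps$, and (\ref{marg}) gives
$a_i(x)+b_i(x)\geq c-6\eps\geq0.98c$. As $(0.49c)^2>47\eps$, we never have
$a_i(x)=b_i(x)$. Both functions are continuous on the connected set $\cX$,
so the same one is the smaller at every point. That function is everywhere
at most $47\eps/(0.49c)\leq\zeta:=96\eps/c$.

Let $j(i)$ be the least $k<m$ for which $\bar b_i\leq\zeta$ at the cut $k$,
and let $j(i)=m$ if there is none. If $j(i)>1$, then $\bar a_i\leq\zeta$ at
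the cut $j(i)-1$. So changing input $i$ moves $\phi_J$ by at most $\zeta$
whenever $J$ is an interval of outputs that does not contain $j(i)$.

Partition $[m]$ into the singletons $\{j(i)\}$ and at most $n+1$ remaining
intervals. In the marginal on each part $J$, freeze all inputs $i$ with
$j(i)\notin J$ at fixed pure states. This costs at most $n\zeta$ for each
part. The marginals on the remaining intervals are now constant, and we
replace each by a product state at cost $2\eps$. The tensor product $\psi$
of the resulting channels is block-local, and by (\ref{marg}),
\[
D_P(\phi,\psi)\leq(4n+4)\eps+(2n+1)n\zeta\leq300n^2\eps/c .
\]
For an isometry we may take $c=1$, and the bound is trivial when
$\eps>1/300$.\done

Finally, we turn to entangled inputs and the diamond norm
$\|\cdot\|_\diamond$.

\smallskip
{\it Proposition 2.} (i) If $N=\dim H<\infty$, then any two channels satisfy
$\|\phi-\psi\|_\diamond\leq2^{n+1}N\,D_P(\phi,\psi)$.

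(ii) For every $d\geq2$ there is a $(1/d)$-product preserving channel $\phi$
from two $d$-level systems to two qubits such that
$\sup_\rho D(\phi(\rho),\psi(\rho))\geq1/2$ for every block-local $\psi$,
where $\rho$ ranges over all input states.

{\it Proof.}\quad (i) By polarization, each matrix unit of $H_i$ is a linear
combination of pure states whose coefficients have absolute sum at most $2$.
Hence $\Delta=\phi-\psi$ satisfies
$\|\Delta(|k\rangle\langle l|)\|_1\leq2^{n+1}D_P(\phi,\psi)$ in an
orthonormal product basis of $H$. Let
$|\xi\rangle=\sum_k|k\rangle|\xi_k\rangle$ be a unit vector of $H$ and an
ancilla. Expand $(\Delta\otimes{\rm id})(|\xi\rangle\langle\xi|)$ in matrix
units and use $(\sum_k\|\xi_k\|)^2\leq N$.

(ii) Let $\Omega$ and $\Omega'$ be orthogonal maximally entangled pure
states, and put
\[
\phi(\rho)=\Tr(\Omega\rho)\,|11\rangle\langle11|
+\Tr((I-\Omega)\rho)\,|00\rangle\langle00| .
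\]
Since $\Tr\Omega x\leq1/d$ on $\cX$, this channel is $(1/d)$-product
preserving. In a block-local $\psi$, some output receives at most one input.
That output is in the same state for $\Omega$ and for $\Omega'$, whereas
under $\phi$ its two states are orthogonal.\done

To conclude, an $\eps$-product preserving channel with $n$ inputs is within
$O((1+\sqrt2)^n\sqrt\eps)$ of a block-local channel on fully separable
states, uniformly in the dimensions and in the number of outputs, and this
order cannot be improved. In finite dimensions the estimate extends to the
diamond norm, where some dependence on the dimension is unavoidable. For
unitary channels the error is linear in $\eps$. We have not determined the
best numerical constant in Theorem 1, nor the best power of $n$ in
Proposition 1.

\end{document}
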